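\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\opH}{\mathsf H}
\newcommand{\opA}{\mathsf A}
\newcommand{\opB}{\mathsf B}

\title[Interlacing of the Jacobi triple product tails]{Interlacing of the Jacobi triple product tails and a conjecture of Andrews and Merca}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k\ge1$, $R\ge3$ and $1\le S<R$, let
\[
P_{R,S,k}(q)=\frac1{(q;q)_\infty}\sum_{j=k}^{\infty}(-1)^{j-k}
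q^{R\binom{j+1}{2}-Sj}\bigl(1-q^{(2j+1)S}\bigr).
\]
We prove the coefficientwise inequalities
\[
q^{\binom{k+1}{2}}P_{R,S,k}\preceq P_{R+1,S,k}\preceq
q^{\binom k2}P_{R,S,k}\preceq P_{R,S,k}.
\]
The case $(R,S)=(3,1)$ settles a conjecture of Andrews and Merca that compares the
truncated sums of $p(n)$ over pentagonal and over triangular numbers. This conjecture
was known for $n$ large in terms of $k$. In the parity class that it leaves out, we show
that the inequality changes direction at $n=2k^2+O(k\log k)$. The proof uses a
block decomposition resembling that of Ding and Sun. Once the side of a Durfee rectangle is fixed, each
tail cancels down to one positive block, and a lift on Frobenius rows compares
consecutive moduli.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p(n)$ be the partition function. Euler's pentagonal number theorem
\[
(q;q)_\infty=\sum_{j=0}^\infty(-1)^jq^{j(3j+1)/2}(1-q^{2j+1})
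\]
gives an alternating recurrence for $p(n)$. Andrews and Merca \cite{AM2012} found that
the error made by stopping this recurrence after $k$ pairs of terms has a fixed sign.
For $n,k\ge1$, put
\begin{equation}\label{eq:M}
M_k(n)=(-1)^{k-1}\sum_{j=0}^{k-1}(-1)^j
\bigl(p(n-j(3j+1)/2)-p(n-j(3j+5)/2-1)\bigr).
\end{equation}
They proved that
\begin{equation}\label{eq:AM}
\sum_{n\ge1}M_k(n)q^n=\sum_{m\ge k}\frac{q^{\binom k2+(k+1)m}}{(q;q)_m}\qb{m-1}{k-1},
\end{equation}
and that $M_k(n)$ counts the partitions of $n$ with minimal excludant $k$ that have more
parts above $k$ than below $k$. Kolitsch and Burnette \cite{KB} gave another
interpretation, and Chern \cite{Chern} determined the asymptotic behavior of $M_k(n)$.

Guo and Zeng \cite{GZ} obtained analogues for two identities of Gauss. The corresponding
statement for the Jacobi triple product
\begin{equation}\label{eq:JTP}
(q^S,q^{R-S},q^R;q^R)_\infty=\sum_{j=0}^\infty(-1)^jq^{Rj(j+1)/2-Sj}\bigl(1-q^{(2j+1)S}\bigr)
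\end{equation}
was proved by Mao \cite{Mao} and by Yee \cite{Yee}, and explicit positive expansions
were given in \cite{WY,SZ,DS2025}. Merca \cite{Merca} conjectured that the tails of
\eqref{eq:JTP} stay nonnegative after division by $(q^S,q^{R-S};q^R)_\infty$ alone.
Ding and Sun \cite{DS2026} recently proved this, and Zhou \cite{Zhou} then gave a
$q$-series proof with strict positivity.

Each of these results concerns the sign of one tail. Andrews and Merca \cite{AM2018}
also proposed an inequality between two different truncations. Let
\begin{equation}\label{eq:N}
N_k(n)=(-1)^{k-1}\sum_{j=0}^{k-1}(-1)^j
\bigl(p(n-j(2j+1))-p(n-(j+1)(2j+1))\bigr)
\end{equation}
be the analogue of \eqref{eq:M} for the triangular numbers.

\begin{conj}[Andrews and Merca]\label{conj:AM}
Let $n,k\ge1$. If $n$ is odd or $k$ is even, then $M_k(n)\ge N_k(n)$.
\end{conj}

Merca and Katriel \cite{MK} studied linear partition inequalities of this type for
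large $n$ by means of the Prouhet--Tarry--Escott problem. Banerjee and Ghosh Dastidar
\cite{BD} used inequalities for the shifted partition function to prove Conjecture
\ref{conj:AM} for all $n$ beyond an explicit bound depending on $k$. They also showed
that the parity condition is unnecessary in that range. To our knowledge, the conjecture
has remained open for general $n$.

We deduce it from a comparison that is valid for every modulus. Write
$T_j=\binom{j+1}{2}$, and write $F\preceq G$ when $G-F$ has nonnegative coefficients.
For $k\ge1$ and $1\le S<R$, define
\begin{equation}\label{eq:P}
P_{R,S,k}=\sum_{n\ge0}P_{R,S,k}(n)q^n
=\frac1{(q;q)_\infty}\sum_{j=k}^\infty(-1)^{j-k}q^{RT_j-Sj}\bigl(1-q^{(2j+1)S}\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
For all integers $k\ge1$, $R\ge3$ and $1\le S<R$,
\begin{equation}\label{eq:main}
0\preceq q^{T_k}P_{R,S,k}\preceq P_{R+1,S,k}\preceq q^{T_{k-1}}P_{R,S,k}\preceq P_{R,S,k}.
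\end{equation}
\end{theorem}

For $k=1$, the inequality $P_{R+1,S,1}\preceq P_{R,S,1}$ says that the coefficients of
the product \eqref{eq:JTP} divided by $(q;q)_\infty$ do not decrease as $R$ grows. When
$S<R/2$, this special case is contained in the successive rank theorem of Andrews
\cite{A1972} and Bressoud \cite{Bressoud}. Taking instead $(R,S)=(3,1)$ and arbitrary
$k$, we obtain the conjecture together with its cases of equality.

\begin{corollary}\label{cor:AM}
Conjecture \ref{conj:AM} is true. Under its hypothesis, equality holds if and only if
either $k=1$, or $n$ is odd and $n<k(3k+1)/2$.
\end{corollary}

Theorem \ref{thm:main} also shows what happens in the excluded parity class.

\begin{theorem}\label{thm:excluded}
Let $k\ge3$ be odd and let $n\ge2$ be even. Then
\[
M_k(n)<N_k(n)\quad\text{if }n<k(3k+1)/2,\qquad
M_k(n)\ge N_k(n)\quad\text{if }n\ge k(3k+1).
\]
Moreover, there is an absolute constant $C$ such that the first inequality holds whenever
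$n\le 2k^2-Ck\log k$, and the second holds whenever $n\ge 2k^2+Ck\log k$.
\end{theorem}

In outline, the proof resembles that of Ding and Sun \cite{DS2026}. They keep track of an extra
statistic and cancel the alternating sum over staircases down to nonnegative blocks. They
then write the tail as a leading block plus an alternating remainder, and control the
remainder by lifting Frobenius arms. Their blocks are classes defined by the minimal
excludant, and their lift moves a single arm after an application of Konan's bijection
\cite{Konan}. In this paper the extra statistic is the side of a Durfee rectangle, and the
lift acts on a whole Frobenius row, which raises the modulus by one. We evaluate the
remainder by an identity, where they use an injection. The operators that we need come from
the Bailey lemma \cite{A1984} and the Bailey lattice \cite{AAB}, which have been applied to
single tails before; see \cite{WY,DS2025}.

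Section \ref{sec:pre} sets up the operators and functionals. Section \ref{sec:block}
carries out the cancellation and derives the block decomposition. Section \ref{sec:lift}
evaluates the remainder and proves the results stated above, and Section \ref{sec:concl}
collects some remarks. Appendix \ref{sec:app} constructs the functionals for $S\ge2$,
which are not needed for Corollary \ref{cor:AM} or Theorem \ref{thm:excluded}.

\section{Frobenius rows, staircases, and Durfee rectangles}\label{sec:pre}

All series lie in $\mathbb Z[[q]]$. Let $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, abbreviated to
$(a)_n$, and set $1/(q)_n=0$ for $n<0$. The Gaussian polynomial
\[
\qb nr=\frac{(q)_n}{(q)_r(q)_{n-r}}\qquad(n\ge0)
\]
has nonnegative coefficients and vanishes unless $0\le r\le n$. For $d\ge1$ it satisfies
\begin{equation}\label{eq:pascal}
\qb dr=\qb{d-1}{r-1}+q^r\qb{d-1}{r}.
\end{equation}
We use two classical summations. The first is the $q$-Chu--Vandermonde sum
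\cite[(II.7)]{GR},
\begin{equation}\label{eq:chu}
\sum_{i=0}^m\qb mi q^{\binom i2}\Bigl(-\frac ca\Bigr)^{i}\frac{(a)_i}{(c)_i}
=\frac{(c/a)_m}{(c)_m}.
\end{equation}
The second is the Durfee rectangle identity \cite[Chapter 2]{Abook},
\begin{equation}\label{eq:durfee}
\sum_{i\ge0}\frac{q^{i(i+m)}}{(q)_i(q)_{i+m}}=\frac1{(q)_\infty}\qquad(m\ge0).
\end{equation}

By a \emph{sequence} we mean a family $f=(f(d))_{d\ge1}$ of power series, with the
convention $f(0)=0$. We write $f\succeq0$ if $f(d)\succeq0$ for every $d$. A
\emph{positive operator} is a map of the form
\[
(\mathsf Kf)(d)=\sum_{r=1}^dK(d,r)f(r),\qquad K(d,r)\in\mathbb Z_{\ge0}[q].
\]
A \emph{positive functional} is a map of the form
\[
\Phi f=\sum_{d\ge1}\varphi_df(d),\qquad \varphi_d\in q^d\,\mathbb Z_{\ge0}[[q]].
\]
These sums converge as formal power series, and $f\succeq0$ implies $\Phi f\succeq0$. If
$\Phi$ is a positive functional and $\mathsf K$ is a positive operator, then
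$\Phi\mathsf K$ is a positive functional.

A row of a Frobenius symbol is a finite set of nonnegative integers, its arms. The rows
with $r$ arms, all smaller than $d$, are generated by $q^{T_{r-1}}\qb dr$. Lifting every
arm by one gives $q^{T_r}\qb dr$. Accordingly, we call the positive operator
\[
(\opH f)(d)=\sum_{r=1}^dq^{T_r}\qb dr f(r)
\]
the \emph{row lift}. For $j,d\ge0$, put
\begin{equation}\label{eq:e}
e_j(d)=\frac{(q^2;q^2)_d}{(q)_{d-j}(q)_{d+j+1}}=\qb dj\frac{(-q)_d}{(q^{j+1})_{d+1}}.
\end{equation}
Then $e_j(d)=0$ for $d<j$, so $e_j$ is a sequence when $j\ge1$. The row lift multiplies
$e_j$ by the weight of the staircase $(j,j-1,\ldots,1)$. This is the Bailey lemma with
$a=q$, $\rho_1=-q$ and $\rho_2\to\infty$, and we include the short proof.

\begin{lemma}\label{lem:stair}
For $j,d\ge0$,
\begin{equation}\label{eq:stair}
\sum_{r=0}^dq^{T_r}\qb dr e_j(r)=q^{T_j}e_j(d).
\end{equation}
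In particular, $\opH e_j=q^{T_j}e_j$ for $j\ge1$.
\end{lemma}

\begin{proof}
Both sides vanish for $d<j$, so let $d\ge j$ and put $r=j+i$. Since
$\qb dr\qb rj=\qb dj\qb{d-j}{i}$ and $T_r=T_j+\binom i2+(j+1)i$, the left side equals
\[
q^{T_j}\qb dj\frac{(-q)_j}{(q^{j+1})_{j+1}}
\sum_{i=0}^{d-j}\qb{d-j}{i}q^{\binom i2+(j+1)i}\frac{(-q^{j+1})_i}{(q^{2j+2})_i}.
\]
By \eqref{eq:chu} with $a=-q^{j+1}$ and $c=q^{2j+2}$, the last sum is
$(-q^{j+1})_{d-j}/(q^{2j+2})_{d-j}$. This gives \eqref{eq:stair}.
\end{proof}

For $j\ge1$, let
\[
c_j=q^{T_{j-1}}-q^{T_{j+1}}=q^{T_j-j}(1-q^{2j+1}).
\]
The next proposition recovers each term of \eqref{eq:P} from $c_je_j$.

\begin{prop}\label{prop:Phi}
There are positive functionals $\Phi_{R,S}$, for $R\ge3$ and $1\le S<R$, such that
$\Phi_{R+1,S}=\Phi_{R,S}\opH$ and
\begin{equation}\label{eq:Phi}
\Phi_{R,S}(c_je_j)=\frac{q^{RT_j-Sj}\bigl(1-q^{(2j+1)S}\bigr)}{(q)_\infty}\qquad(j\ge1).
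\end{equation}
\end{prop}

\begin{proof}[Proof for $S=1$]
Define
\[
\Lambda_1f=\sum_{d\ge1}\frac{q^{d^2+d}}{(q^2;q^2)_d}f(d).
\]
Putting $d=j+i$ and using \eqref{eq:durfee} with $m=2j+1$, we get
\begin{equation}\label{eq:L1}
\Lambda_1e_j=q^{j^2+j}\sum_{i\ge0}\frac{q^{i(i+2j+1)}}{(q)_i(q)_{i+2j+1}}
=\frac{q^{2T_j}}{(q)_\infty}.
\end{equation}
By Lemma \ref{lem:stair}, the functionals $\Phi_{R,1}=\Lambda_1\opH^{R-3}$ satisfy
\eqref{eq:Phi}.
\end{proof}

The case $S\ge2$ is proved in Appendix \ref{sec:app}.

\section{Cancellation in the tail and the block decomposition}\label{sec:block}

For $k\ge1$, define the \emph{block} at level $k$ by
\begin{equation}\label{eq:Gdef}
G_k=\sum_{j\ge k}(-1)^{j-k}c_je_j.
\end{equation}
For each $d$ the sum is finite, because only $j\le d$ contributes. By Proposition
\ref{prop:Phi},
\begin{equation}\label{eq:PG}
P_{R,S,k}=\Phi_{R,S}G_k,\qquad P_{R+1,S,k}=\Phi_{R,S}\opH G_k.
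\end{equation}
It therefore suffices to compare $\opH G_k$ with $G_k$, and this comparison involves
neither $R$ nor $S$. We first remove the signs from \eqref{eq:Gdef}.

\begin{lemma}\label{lem:G}
For $k,d\ge1$,
\begin{equation}\label{eq:G}
G_k(d)=q^{T_{k-1}}\qb{d-1}{k-1}\frac{(-q)_d}{(q^{k+1})_d}.
\end{equation}
Moreover, $(1-q)G_k\succeq0$.
\end{lemma}

\begin{proof}
Let $\widetilde G_k(d)$ denote the right side of \eqref{eq:G}. Comparison with
\eqref{eq:e} gives
\begin{align}
\widetilde G_k(d)&=q^{T_{k-1}}\frac{(1-q^k)(1-q^{d+k+1})}{1-q^d}\,e_k(d),\label{eq:Ge}\\
\widetilde G_{k+1}(d)&=q^{T_{k-1}+k}\frac{(1-q^{k+1})(1-q^{d-k})}{1-q^d}\,e_k(d).\notag
\end{align}
Since
\[
(1-q^k)(1-q^{d+k+1})+q^k(1-q^{k+1})(1-q^{d-k})=(1-q^d)(1-q^{2k+1}),
\]
we have $c_ke_k=\widetilde G_k+\widetilde G_{k+1}$. Thus each term of \eqref{eq:Gdef}
splits into two pieces, and the second piece at level $j$ cancels the first piece at level
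$j+1$. As $\widetilde G_j(d)=0$ for $j>d$, only $\widetilde G_k$ remains.

For the last assertion we may assume that $d\ge k$. We have
\[
\frac{(-q)_k}{(q^{k+1})_k}=\frac{(q^2;q^2)_k}{(q)_{2k}}=\frac1{(q;q^2)_k},
\]
and hence
\[
G_k(d)=\frac{q^{T_{k-1}}}{(q;q^2)_k}\qb{d-1}{k-1}
\frac{(-q^{k+1})_{d-k}}{(q^{2k+1})_{d-k}}.
\]
The product $(q;q^2)_k$ contains the factor $1-q$, so $(1-q)G_k(d)\succeq0$.
\end{proof}

For $k\ge0$, define the \emph{remainder}
\begin{equation}\label{eq:Wdef}
W_k=\sum_{r>k}(-1)^{r-k-1}q^{T_{r-1}}(1-q^r)\,G_r.
\end{equation}
The weight $q^{T_{r-1}}(1-q^r)$, divided by $(q)_\infty$, generates the partitions with
minimal excludant $r$. The following lemma is the counterpart of \cite[Lemma 3.2]{DS2026},
and it is proved by the same summation by parts.

\begin{lemma}[Block decomposition]\label{lem:block}
For every $k\ge1$,
\begin{equation}\label{eq:block}
\opH G_k=q^{T_{k-1}}G_k-W_{k-1}=q^{T_k}G_k+W_k.
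\end{equation}
\end{lemma}

\begin{proof}
For $j\ge k$, the staircase weight telescopes as
\[
q^{T_j}=q^{T_{k-1}}-\sum_{r=k}^jq^{T_{r-1}}(1-q^r).
\]
By Lemma \ref{lem:stair},
\begin{align*}
\opH G_k&=\sum_{j\ge k}(-1)^{j-k}q^{T_j}c_je_j\\
&=q^{T_{k-1}}G_k-\sum_{r\ge k}(-1)^{r-k}q^{T_{r-1}}(1-q^r)\sum_{j\ge r}(-1)^{j-r}c_je_j.
\end{align*}
The inner sum is $G_r$, which proves the first equality. Splitting off the term $r=k$ gives
$W_{k-1}=(q^{T_{k-1}}-q^{T_k})G_k-W_k$, which proves the second.
\end{proof}

So a single sequence $W_k$ measures both the gap in the lower bound at level $k$ and the
gap in the upper bound at level $k+1$.

\section{The row lift and the proof of the interlacing}\label{sec:lift}

We now evaluate $W_k$ as the gap in the lower bound, where no cancellation is needed.

\begin{theorem}[Positivity of the remainder]\label{thm:W}
For $d\ge1$ we have $W_0(d)=1$, and for $k\ge1$,
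\begin{equation}\label{eq:W}
W_k(d)=q^{T_{k-1}}\sum_{r=k}^{d-1}q^{T_r+r}\qb{d-1}{r}\qb{r-1}{k-1}
\frac{(-q)_r}{(q^{k+2})_r}.
\end{equation}
Consequently, $W_k\succeq0$ for every $k\ge0$.
\end{theorem}

\begin{proof}
By \eqref{eq:e} and \eqref{eq:G}, we have $G_1(d)=(1-q)e_0(d)$ for $d\ge1$, while
$(1-q)e_0(0)=1$. Multiplying the case $j=0$ of \eqref{eq:stair} by $1-q$ gives
$1+(\opH G_1)(d)=G_1(d)$. Hence $W_0(d)=1$ by \eqref{eq:block}.

Now let $k\ge1$, and put
\[
\phi(r)=\frac{1-q^{r+k+1}}{1-q^r}=1+(1-q^{k+1})\frac{q^r}{1-q^r}\qquad(r\ge1).
\]
By \eqref{eq:Ge}, we have $G_k(r)=q^{T_{k-1}}(1-q^k)\phi(r)e_k(r)$. Lemma \ref{lem:stair}
lets us write $q^{T_k}G_k(d)$ as a sum over the same rows as $(\opH G_k)(d)$, namely
\[
q^{T_k}G_k(d)=q^{T_{k-1}}(1-q^k)\phi(d)\sum_{r=k}^dq^{T_r}\qb dr e_k(r).
\]
Subtracting and using \eqref{eq:block}, we obtain
\begin{equation}\label{eq:Wstep}
W_k(d)=q^{T_{k-1}}(1-q^k)\sum_{r=k}^dq^{T_r}\qb dr e_k(r)\bigl(\phi(r)-\phi(d)\bigr).
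\end{equation}
Here
\[
\phi(r)-\phi(d)=\frac{q^r(1-q^{k+1})(1-q^{d-r})}{(1-q^r)(1-q^d)}.
\]
Every binomial factor is absorbed by the two identities
\[
\frac{1-q^{d-r}}{1-q^d}\qb dr=\qb{d-1}{r},\qquad
\frac{(1-q^k)(1-q^{k+1})}{1-q^r}\,e_k(r)=\qb{r-1}{k-1}\frac{(-q)_r}{(q^{k+2})_r}.
\]
Substituting them into \eqref{eq:Wstep} yields \eqref{eq:W}.
\end{proof}

The factor $q^{T_r+r}\qb{d-1}{r}$ in \eqref{eq:W} is the contribution to $\opH$ of the rows
that avoid the arm $0$.

We illustrate the theorem with $k=2$ and $(R,S)=(3,1)$. Formula \eqref{eq:W} gives
$W_1(1)=0$ and $W_1(2)=q^2(1+q)/(1-q^3)$, so
\begin{align*}
qP_{3,1,2}-P_{4,1,2}=\Lambda_1W_1
&=\frac{q^8}{(1-q)(1-q^3)(1-q^4)}+\frac{q^{12}W_1(3)}{(q^2;q^2)_3}+\cdots\\
&=q^8+q^9+q^{10}+2q^{11}+3q^{12}+3q^{13}+5q^{14}+7q^{15}+\cdots.
\end{align*}
Similarly, $P_{4,1,2}-q^3P_{3,1,2}=\Lambda_1W_2=q^{18}+\cdots$. Both expansions agree with
the following values, computed directly from $p(n)$.
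\[
\begin{array}{c|ccccccccccc}
\toprule
n&8&9&10&11&12&13&14&15&16&17&18\\
\midrule
M_2(n-3)&0&0&1&1&2&3&5&6&10&13&18\\
P_{4,1,2}(n)&0&0&1&1&2&3&5&6&10&13&19\\
M_2(n-1)&1&1&2&3&5&6&10&13&18&24&33\\
\bottomrule
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $\Phi_{R,S}$ to \eqref{eq:block}. By \eqref{eq:PG},
\[
P_{R+1,S,k}-q^{T_k}P_{R,S,k}=\Phi_{R,S}W_k,\qquad
q^{T_{k-1}}P_{R,S,k}-P_{R+1,S,k}=\Phi_{R,S}W_{k-1}.
\]
Both right sides are nonnegative by Theorem \ref{thm:W}. Lemma \ref{lem:G} gives
\[
(1-q)P_{R,S,k}=\Phi_{R,S}\bigl((1-q)G_k\bigr)\succeq0.
\]
Multiplying this by $1/(1-q)$ and by $(1-q^{T_{k-1}})/(1-q)$ gives the first and the last
inequality in \eqref{eq:main}.
\end{proof}

We turn to Conjecture \ref{conj:AM}. Let $Q(m)$ be the number of partitions of $m$ into
distinct parts, with $Q(m)=0$ if $m$ is not an integer. Set
\[
g_k=\frac{k(3k+1)}2,\qquad
\Delta_k=\sum_{n\ge0}\Delta_k(n)q^n=P_{3,1,k}-P_{4,1,k}.
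\]

\begin{proof}[Proof of Corollary \ref{cor:AM}]
For $S=1$, the product \eqref{eq:JTP} divided by $(q)_\infty$ equals $1$ when $R=3$, and
it equals $1/(q^2;q^4)_\infty=(-q^2;q^2)_\infty$ when $R=4$. Hence, for $n\ge1$,
\[
M_k(n)=P_{3,1,k}(n),\qquad N_k(n)=P_{4,1,k}(n)+(-1)^{k-1}Q(n/2),
\]
and so
\begin{equation}\label{eq:MN}
M_k(n)-N_k(n)=\Delta_k(n)+(-1)^kQ(n/2).
\end{equation}
The first term on the right is nonnegative by Theorem \ref{thm:main}. The second is zero
if $n$ is odd, and it is positive if $n$ and $k$ are both even. This proves the conjecture.

For $k=1$, both $M_1(n)$ and $N_1(n)$ equal $p(n)-p(n-1)$. Let $k\ge2$. Since
$\Delta_k(n)=0$ for $n<g_k$, it remains to show that $\Delta_k(n)>0$ for odd $n\ge g_k$.
In \eqref{eq:AM}, write
\[
\frac1{(q)_m}\qb{m-1}{k-1}=\frac1{(q)_{k-1}(q)_{m-k}}\sum_{i\ge0}q^{im},
\]
and sum over $m$ by Euler's identity $\sum_{m\ge0}x^m/(q)_m=1/(x)_\infty$. With $t=k+1+i$,
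this gives a formula for $P_{3,1,k}$, and Theorem \ref{thm:main} then yields
\begin{equation}\label{eq:lower1}
\Delta_k\succeq(1-q^{T_{k-1}})P_{3,1,k}
=\frac{q^{T_{k-1}}(1-q^{T_{k-1}})}{(q)_{k-1}}\sum_{t>k}\frac{q^{kt}}{(q^t)_\infty}.
\end{equation}
The factor in front of the sum is nonnegative, because $(q)_{k-1}$ contains $1-q$. For
$k=2$ this factor is $q$, so $\Delta_2\succeq\sum_{t\ge3}q^{2t+1}$, as required. For
$k\ge3$ we keep only the term $t=k+1$ and get
\begin{equation}\label{eq:lower2}
\Delta_k\succeq q^{g_k}V_k,\qquad V_k=\frac{(1-q^k)(1-q^{T_{k-1}})}{(q)_\infty}.
\end{equation}
Since $T_{k-1}\ge2$ and $k\ne2$, we have $V_k\succeq(1+q)/(1-q^2)=1/(1-q)$. Hence
$\Delta_k(n)>0$ for all $n\ge g_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excluded}]
By \eqref{eq:MN}, we must compare $\Delta_k(n)$ with $Q(n/2)$. If $n<g_k$, then
$\Delta_k(n)=0<Q(n/2)$.

Let $n\ge2g_k$. In view of \eqref{eq:lower2}, it suffices to show that the coefficient of
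$q^{n-g_k}$ in $V_k$ is at least $Q(n/2)$. We give an injection. Let $\mu$ be a partition
of $n/2$ into distinct parts.

Suppose first that $k=2h+1\ge5$. Then $T_{k-1}=hk$, so $V_k$ generates the partitions with
no part $k$ and at most $k-1$ parts $h$. If $k$ is a part of $\mu$, replace it by $h,h,1$.
The result has at most $3\le k-1$ parts $h$. Since $h\ge2$, the part $h$ is repeated exactly
when a replacement was made, so $\mu$ can be recovered.

Suppose next that $k=3$. Then
\[
V_3=\frac{1+q+q^2}{(1-q^2)(q^4)_\infty}\succeq\frac1{(1-q)(q^4)_\infty},
\]
and the last series generates the partitions with no parts $2$ or $3$. Break every part of
$\mu$ that is at most $3$ into ones. If the set of these parts is $\{1,2\}$, also break the
largest part $L$ into ones; here $L\ge4$, because $n/2\ge15$. This case produces $L+3\ge7$
ones, while the seven other subsets of $\{1,2,3\}$ have the distinct sums $0,1,\ldots,6$.
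So $\mu$ can again be recovered.

In both cases, adjoining $n/2-g_k$ further ones completes the injection.

For the last assertion, by enlarging $C$ we may assume that $k=2h+1\ge5$, and by what we
have proved we may assume that $g_k\le n<2g_k$. Put $m=n-g_k$. We claim that
\begin{equation}\label{eq:twosided}
\frac{p(m)}{(m+1)^2}\le\Delta_k(n)\le p(m).
\end{equation}
The upper bound follows from
\[
\Delta_k\preceq P_{3,1,k}\preceq P_{3,1,k}+P_{3,1,k+1}
=\frac{q^{g_k}(1-q^{2k+1})}{(q)_\infty}\preceq\frac{q^{g_k}}{(q)_\infty}.
\]
For the lower bound, break all parts $h$ and $k$ of a partition of $m$ into ones. The result
is counted by $V_k$, and the map is at most $(m+1)^2$-to-one. Now apply \eqref{eq:lower2}.

The asymptotic formulas of Hardy and Ramanujan \cite{HR} imply that, for all integers
$x\ge0$,
\[
\log p(x)=\pi\sqrt{2x/3}+O(\log(x+2)),\qquad
\log Q(x)=\pi\sqrt{x/3}+O(\log(x+2)).
\]
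Together with \eqref{eq:twosided}, these give
\[
\log\frac{\Delta_k(n)}{Q(n/2)}
=\frac\pi{\sqrt6}\bigl(2\sqrt m-\sqrt n\bigr)+O(\log k)
=\frac\pi{\sqrt6}\cdot\frac{3(n-2k^2)-2k}{2\sqrt m+\sqrt n}+O(\log k),
\]
with an absolute implied constant. The last denominator is less than $5k$. Hence, if $C$ is
large enough and $|n-2k^2|\ge Ck\log k$, the logarithm has the sign of $n-2k^2$.
\end{proof}

For $S=1$, the exponents in \eqref{eq:P} are the generalized $(R+2)$-gonal numbers.
Iterating Theorem \ref{thm:main} from $R=3$ therefore bounds every polygonal tail by values
of $M_k$. We set $M_k(n)=0$ for $n\le0$.

\begin{corollary}[Polygonal partition inequalities]\label{cor:poly}
For $k\ge1$, $R\ge3$ and $n\ge0$, the sum
\[
\sum_{j=k}^\infty(-1)^{j-k}\bigl(p(n-RT_j+j)-p(n-RT_j-j-1)\bigr)
\]
is a nonincreasing function of $R$. It is at least $M_k(n-(R-3)T_k)$ and at most
$M_k(n-(R-3)T_{k-1})$.
\end{corollary}

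\section{Concluding remarks}\label{sec:concl}

The hypothesis $R\ge3$ in Theorem \ref{thm:main} cannot be dropped, since \eqref{eq:JTP}
gives
\[
P_{2,1,1}-P_{3,1,1}=1-(q;q^2)_\infty=q+q^3-q^4+\cdots.
\]
The shift $T_k$ in the lower bound cannot be decreased, because $q^{T_k}P_{R,S,k}$ and
$P_{R+1,S,k}$ have the same lowest term. We do not know the largest admissible shift in the
upper bound.

Two further questions remain. One is to replace \eqref{eq:W} by an injection on the
partitions counted by $M_k(n)$. The other is whether, for odd $k\ge3$, the difference
$M_k(n)-N_k(n)$ changes sign only once along the even integers. Theorem \ref{thm:excluded}
confines all such changes to an interval of length $O(k\log k)$.

\appendix
\section{The functionals for \texorpdfstring{$S\ge2$}{S>1}}\label{sec:app}

We complete the proof of Proposition \ref{prop:Phi}. The construction is modeled on the
Bailey lattice \cite{AAB}, but each step raises the modulus by one rather than by two. This
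is what allows the full range $S<R$. Fix $j\ge1$ and write
\[
\xi=q^{T_{j-1}},\qquad \eta=q^{T_{j+1}},\qquad
h_m=\frac{\xi^{m+1}-\eta^{m+1}}{\xi-\eta}\quad(m\ge0).
\]
Then $c_j=\xi-\eta$ and $\xi\eta=q^{2T_j+1}$. Also $h_0=1$, $h_1=\xi+\eta$ and
\begin{equation}\label{eq:h}
h_{m+1}=(\xi+\eta)h_m-\xi\eta\,h_{m-1}\qquad(m\ge1).
\end{equation}

\subsection{Two operators}

Define the positive operators
\[
(\opA f)(d)=\sum_{r=1}^dq^{T_{r-1}}\qb{d-1}{r-1}f(r),\qquad
(\opB f)(d)=q^d(\opH f)(d-1)+q^{d+1}(\opH f)(d).
\]

\begin{lemma}\label{lem:AB}
We have $\opA\opB=q\opH^2$ and $(\opA+\opB)e_j=(\xi+\eta)e_j$.
\end{lemma}

\begin{proof}
Let $g=\opH f$. Shifting the summation index and using \eqref{eq:pascal}, we find
\begin{align*}
(\opA\opB f)(d)&=\sum_{r=1}^dq^{T_r}\qb{d-1}{r-1}\bigl(g(r-1)+q\,g(r)\bigr)\\
&=q\sum_{r=1}^dq^{T_r}\left(q^r\qb{d-1}{r}+\qb{d-1}{r-1}\right)g(r)=q(\opH g)(d).
\end{align*}

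By \eqref{eq:e}, we have $(1-q^{r-j})(1-q^{r+j+1})e_j(r)=(1-q^{2r})e_j(r-1)$ for $r\ge1$.
Equivalently,
\[
(q^{-j}+q^{j+1})q^re_j(r)=(1+q^{2r+1})e_j(r)-(1-q^{2r})e_j(r-1).
\]
Multiply this by $q^{T_{r-1}}\qb dr$ and sum over $1\le r\le d$. By Lemma \ref{lem:stair},
the left side becomes $(\xi+\eta)e_j(d)$. Since
$(1-q^{r+1})\qb d{r+1}=(1-q^{d-r})\qb dr$, the coefficient of $e_j(r)$ on the right is
\begin{multline*}
q^{T_{r-1}}\qb dr\Bigl(1+q^{2r+1}-q^r(1+q^{r+1})(1-q^{d-r})\Bigr)
=q^{T_{r-1}}\qb dr\bigl(1-q^r+q^d+q^{d+r+1}\bigr)\\
=q^{T_{r-1}}\qb{d-1}{r-1}+q^{d+T_r}\qb{d-1}{r}+q^{d+1+T_r}\qb dr.
\end{multline*}
The last step uses $(1-q^r)\qb dr=(1-q^d)\qb{d-1}{r-1}$ and \eqref{eq:pascal}. The result is
the coefficient of $f(r)$ in $((\opA+\opB)f)(d)$, which proves the second identity.
\end{proof}

\subsection{The recursion in \texorpdfstring{$S$}{S}}

Define the positive functionals
\[
\Lambda_2f=\sum_{d\ge1}\frac{q^{d^2}}{(q^2;q^2)_d}f(d),\qquad
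\Omega f=\sum_{d\ge1}\frac{q^{d^2+d}}{(q^2;q^2)_d}(\opH f)(d-1),
\]
and put
\begin{equation}\label{eq:rec}
\Lambda_{S+1}=\Lambda_S\opA+\Omega\opB^{S-2}\qquad(S\ge2).
\end{equation}
Every $\Lambda_S$ is then a positive functional. We claim that
\begin{equation}\label{eq:LS}
\Lambda_Se_j=\frac{q^{T_j}h_{S-1}}{(q)_\infty}\qquad(S\ge2).
\end{equation}

For $S=2$, start from
\[
\frac{1-q^{2j+1}}{(q)_{d-j}(q)_{d+j+1}}
=\frac1{(q)_{d-j}(q)_{d+j}}-\frac{q^{2j+1}}{(q)_{d-j-1}(q)_{d+j+1}}.
\]
Multiply by $q^{d^2}$, sum over $d$, and apply \eqref{eq:durfee} with $m=2j$ and $m=2j+2$.
This gives
\[
(1-q^{2j+1})\Lambda_2e_j=\frac{q^{j^2}(1-q^{4j+2})}{(q)_\infty}.
\]
Since $q^{j^2}(1+q^{2j+1})=q^{T_j}h_1$, the claim holds for $S=2$.

The definition of $\opB$ shows that $\Omega=\Lambda_2\opB-q\Lambda_1\opH$. Hence
$\Lambda_3=\Lambda_2(\opA+\opB)-q\Lambda_1\opH$. By Lemmas \ref{lem:stair} and \ref{lem:AB}
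and by \eqref{eq:L1},
\[
\Lambda_3e_j=\frac{q^{T_j}\bigl((\xi+\eta)h_1-q^{2T_j+1}\bigr)}{(q)_\infty}
=\frac{q^{T_j}h_2}{(q)_\infty}.
\]

For $S\ge3$, the recursion \eqref{eq:rec} gives
$\Lambda_{S+1}-\Lambda_S\opA=(\Lambda_S-\Lambda_{S-1}\opA)\opB$. By Lemma \ref{lem:AB},
this is the same as
\[
\Lambda_{S+1}=\Lambda_S(\opA+\opB)-q\Lambda_{S-1}\opH^2.
\]
Evaluating at $e_j$ produces the recursion \eqref{eq:h}, so \eqref{eq:LS} follows by
induction.

Finally, for $2\le S<R$, set $\Phi_{R,S}=\Lambda_S\opH^{R-S-1}$. This is a positive
functional with $\Phi_{R+1,S}=\Phi_{R,S}\opH$, and
\[
\Phi_{R,S}(c_je_j)=\frac{q^{(R-S)T_j}(\xi^S-\eta^S)}{(q)_\infty}
=\frac{q^{RT_j-Sj}\bigl(1-q^{(2j+1)S}\bigr)}{(q)_\infty}.
\]
This proves Proposition \ref{prop:Phi}. \qed

\end{document}
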